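# Compositionality of Trace Semantics for Arbitrary Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** A process equivalence supports modular reasoning only if it is a congruence. Jourde, Urbat, Goncharov, Tsampas and Forster proved this for trace equivalence under first-order De Simone laws over additive monads, assuming that the trace map is affine. We determine exactly which monads on sets have a compositional trace semantics. We first extend the De Simone format to arbitrary monads, higher-order inputs and copying of unevaluated arguments. Over continuous monads it also admits lookahead and unguarded recursion. Our main theorem states that trace equivalence is a congruence for all specifications over a monad if and only if the monad satisfies one implication, the *mixture law*. Commutativity is neither necessary nor sufficient for it. The law fails in every monad that has a mutable bit or distinguishes nondeterministic from fair probabilistic choice. We also identify the repair: *interactive* trace equivalence is a congruence for every monad, and for finitary and continuous monads it is the coarsest possible one.

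## 1 Introduction

Trace equivalence identifies processes that offer the same sequences of actions. It forgets when choices were made, so it is easily broken by the constructors of a language. Rule formats prevent this in advance. The classical example is the De Simone format [7], whose operators preserve trace equivalence of labelled transition systems [1].

Jourde et al. [13] explained this result within abstract GSOS [19] and coalgebraic trace semantics [11], and derived a format for probabilistic systems. Their theorem is a sufficient condition. It needs an additive monad, first-order behaviour, and an affine trace map, which for probabilistic systems means almost sure termination. They name non-termination, state, higher-order behaviour and trace distances as open directions. Behind these lies a general question: *for which effects is trace semantics compositional, and what must replace it for the others?* We answer it for monads on sets, in two steps.

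**Interactive Traces.** A context interacts with a running process by sending queries and reading responses, and it may perform effects of its own in between. Allowing an observer to do the same gives *interactive trace equivalence*. We prove that it is a congruence for higher-order De Simone specifications over every monad (Theorem 4.4), and that contexts can make the distinctions it makes (Corollary 4.6).

**The Mixture Law.** Ordinary traces are what an observer without effects can see. Thus trace equivalence is compositional exactly when the observer's effects add no power. We show that this is equivalent to a single property of the monad, which mentions neither syntax nor processes (Theorem 5.2). The property yields congruence theorems for all commutative affine and all commutative additive monads. It also yields impossibility theorems that apply to every monad containing certain operations.

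**Related Work.** Our active and passive arguments are the liquid and frozen arguments of Bloom, Fokkink and van Glabbeek [2]. Rules with term inputs follow higher-order abstract GSOS [10], which concerns bisimilarity. The induction in Theorem 4.4, which replaces one occurrence of a term when it reaches evaluation position, is the method of the context and CIU lemmas [16, 17].

Context lemmas and trace characterizations are known for particular calculi with probability or algebraic effects [5, 6, 12]. Here the language is a parameter as well. The failure of trace compositionality is familiar for shared state [3] and for probabilistic automata [15]. We are not aware of an earlier necessary and sufficient condition on the monad.

## 2 Categorical Preliminaries

Throughout, $T$ is a monad on $\mathbf{Set}$ with unit $\eta$. An element of $TJ$ is an *effect* with outcomes in $J$. For $u\in TX$ and $f\colon X\to TY$ we write $\mathsf{do}\ x\leftarrow u;\ f(x)$ for Kleisli extension.

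Effects $u\in TX$ and $e\in TJ$ *commute* if
$$\mathsf{do}\ x\leftarrow u;\ j\leftarrow e;\ \eta(x,j)=\mathsf{do}\ j\leftarrow e;\ x\leftarrow u;\ \eta(x,j).$$
An effect $u$ is *discardable* if $\mathsf{do}\ x\leftarrow u;\ \eta(*)=\eta(*)$. The monad is:

- *commutative* if all effects commute;
- *affine* if all effects are discardable;
- *additive* if finite coproducts in its Kleisli category are biproducts [4], so that $T(X+Z)\cong TX\times TZ$ compatibly with Kleisli maps;
- *finitary* if every element of $TX$ comes from $TX_0$ for a finite $X_0\subseteq X$;
- *continuous* if every $TX$ is an $\omega$-cpo with least element $\bot$, Kleisli extension is $\omega$-continuous in both arguments, and $\mathsf{do}\ x\leftarrow\bot;\ f(x)=\bot$.

**Example 2.1.** For a semiring $S$, the monad $\mathcal M_S$ of finite formal sums $\sum s_i x_i$ is finitary and additive. It is commutative iff $S$ is. The power set monad $\mathcal P$ and the weighted monad $\mathcal WX=[0,\infty]^X$ are commutative, additive and continuous. The distribution monad $\mathcal D$ and the subdistribution monad $\mathcal D_{\le}$ are submonads of $\mathcal W$. The first is affine and the second is continuous.

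## 3 Higher-Order De Simone Specifications

A process receives a query, performs an effect, and responds with a label and a successor. Queries may contain processes.

### 3.1 Rules

Fix a finite nonempty set $L$ of labels, a signature $\Sigma$ of *operators*, and a signature $Q$ of *query symbols*. The signatures may be infinite. Every argument place of every symbol is declared *active* or *passive*.

A *query* is an expression $\mathsf q(s_1,\dots,s_k)$ with $\mathsf q\in Q$ and $\Sigma$-terms $s_i$. A position in a term or query is *active* if the path to it passes only through active places. We write $\Lambda$ for the set of closed terms.

**Definition 3.1 (Program).** *Programs* are the well-founded trees generated by
$$P::=\langle a,t\rangle\ \mid\ r\ \mid\ e(P_j)_{j\in J}\ \mid\ \mathsf{step}\ t\ q\ (y.P_a)_{a\in L}.$$
Here $a\in L$, $t$ is a term, $q$ is a query, $e\in TJ$ for some set $J$, and the variable $y$ is bound in each $P_a$. A *rule body* has only leaves $\langle a,t\rangle$. An *experiment* has only leaves $r$, taken from a finite nonempty set $R$ of *results*.

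An effect node runs $e$ and continues with $P_j$ on outcome $j$. A step node sends $q$ to its *head* $t$. On receiving label $a$ and successor $y$, it continues with $P_a$.

A variable is *affine in $P$* if along each path from the root it has at most one free occurrence, and that occurrence is at an active position. A program is *affine* if each bound variable is affine in its scope.

**Definition 3.2 (De Simone Specification).** A *De Simone specification over $T$* assigns to each operator $\mathsf f(x_1,\dots,x_n)$ and query symbol $\mathsf q(z_1,\dots,z_k)$ an affine rule body $\rho_{\mathsf f,\mathsf q}$ with free variables among the $x_i,z_j$. Each $x_i$ or $z_j$ standing in an active place must be affine in $\rho_{\mathsf f,\mathsf q}$.

The specification is *guarded* if the head of every step node in $\rho_{\mathsf f,\mathsf q}$ is one of the $x_i$. It is *first-order* if all query symbols are constants. We always require that the specification is guarded or that $T$ is continuous.

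Thus a running process may be moved, passed to another process or dropped, but not copied. Passive arguments are unrestricted.

### 3.2 The Operational Model

For a rule body $P$ and a family $E=(y.E_a)_{a\in L}$ of programs, let $P\triangleright E$ be obtained by replacing each leaf $\langle a,t\rangle$ with $E_a[t/y]$. Bound variables are renamed as needed. This operation is associative. A step node whose head begins with an operator can be unfolded:
$$\mathsf{unf}\big(\mathsf{step}\ \mathsf f(\bar t)\ \mathsf q(\bar s)\ E\big)=\rho_{\mathsf f,\mathsf q}[\bar t/\bar x,\bar s/\bar z]\triangleright E .$$

A *move* leads from an effect node to one of its children, from an unfoldable step node to its unfolding, or from a step node whose head is a variable to one of its children.

**Lemma 3.3.** For a guarded specification there is no infinite sequence of moves.

The *value* of a closed program is given by
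$$\mathsf{val}(\text{leaf})=\eta(\text{leaf}),\qquad \mathsf{val}(e(P_j)_j)=\mathsf{do}\ j\leftarrow e;\ \mathsf{val}(P_j),\qquad \mathsf{val}(P)=\mathsf{val}(\mathsf{unf}\,P).$$
It lies in $T(L\times\Lambda)$ for rule bodies and in $TR$ for experiments.

In the guarded case these equations have a unique solution by Lemma 3.3. In the continuous case put $\mathsf{val}=\bigsqcup_n\mathsf{val}_n$, where $\mathsf{val}_0=\bot$ and $\mathsf{val}_{n+1}$ is given by the equations with $\mathsf{val}_n$ on the right. This solves the equations, so the two definitions agree when both apply.

**Definition 3.4 (Operational Model).** For closed $p$ and $q$, put
$$\gamma(p,q)=\mathsf{val}\big(\mathsf{step}\ p\ q\ (y.\langle a,y\rangle)_a\big)\in T(L\times\Lambda).$$

Equivalently, $\gamma(\mathsf f(\bar t),\mathsf q(\bar s))$ is the value of the instantiated rule body.

**Lemma 3.5.** Every closed step node satisfies
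$$\mathsf{val}\big(\mathsf{step}\ p\ q\ (y.E_a)_a\big)=\mathsf{do}\ (a,p_1)\leftarrow\gamma(p,q);\ \mathsf{val}(E_a[p_1/y]).\tag{3.1}$$

For guarded specifications, $\gamma$ is therefore the usual model defined by structural recursion.

## 4 Interactive Traces and Compositionality

### 4.1 Traces

**Definition 4.1.** A *tester* is an experiment of the form
$$K::=r\ \mid\ e(K_j)_{j\in J}\ \mid\ \mathsf{step}\ x\ q\ (x.K_a)_{a\in L}\qquad(q\text{ closed}).$$
A *strategy* is a tester without effect nodes. Write $K(p)=\mathsf{val}(K[p/x])$. Closed terms are:

- *trace equivalent*, $p\sim p'$, if $K(p)=K(p')$ for all strategies $K$;
- *interactively trace equivalent*, $p\approx p'$, if $K(p)=K(p')$ for all testers $K$.

**Example 4.2.** For $\mathcal M_S$, $\mathcal P$, $\mathcal W$ and their submonads, put $p_0=p$ and
$$\mathsf{tr}(p)(q_1a_1\cdots q_na_n)=\sum_{p_1,\dots,p_n}\ \prod_{i=1}^n\gamma(p_{i-1},q_i)(a_i,p_i).$$
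For a strategy $K$, equation (3.1) shows that the coefficient of $r$ in $K(p)$ is the sum of $\mathsf{tr}(p)(w)$ over the branches $w$ ending in $r$. Any single word can be given its own result. Hence $p\sim p'$ iff $\mathsf{tr}(p)=\mathsf{tr}(p')$. For $\mathcal P$ and a single query, this is partial trace equivalence.

### 4.2 Compositionality

The key observation is that an arbitrary experiment, seen from one affine hole, acts as a tester. We abbreviate $E[p/x]$ to $E[p]$.

**Lemma 4.3.** Let $E$ be an affine experiment with no free variable other than $x$, and suppose $x$ is affine in $E$.

1. In the guarded case there is a tester $K_E$ with $\mathsf{val}(E[p])=K_E(p)$ for all $p\in\Lambda$.
2. In the continuous case there are testers $K_E^n$ with $\mathsf{val}(E[p])=\bigsqcup_nK^n_E(p)$ for all $p\in\Lambda$.

A hole in passive position can be copied without bound. Each copy, however, is affine from the moment it starts to run. This gives our first main result, proved in the appendix.

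**Theorem 4.4 (Compositionality of Interactive Traces).** For every monad $T$ and every De Simone specification over $T$, the relation $\approx$ is a congruence.

Conversely, testers can be implemented as contexts. A tester has *depth at most $n$* if every path contains at most $n$ step nodes.

**Proposition 4.5.** Let $|L|\ge2$ and let $K$ be a tester of finite depth. One can add operators with guarded rules, among them a unary operator $\mathsf k$, and find a strategy $D$ such that $D(\mathsf k(p))=K(p)$ for all original closed terms $p$.

**Corollary 4.6 (Full Abstraction).** Let $T$ be finitary or continuous, and let $|L|\geq2$.

1. If a specification contains the operators of Proposition 4.5 for all testers of finite depth, up to equality of the functions $K(-)$, then $\approx$ is the largest congruence contained in $\sim$.
2. For a first-order specification, $p\approx p'$ iff $C[p]\sim C[p']$ for all contexts $C$ in all extensions by operators with guarded rules.

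*Proof.* If a tester separates $p$ from $p'$, then so does one of finite depth. For finitary $T$, restrict each effect to finitely many outcomes and apply König's lemma. For continuous $T$, induction on $K$ shows that $K(p)$ is the supremum of the values obtained by cutting $K$ off with $\bot$ at height $n$.

Both claims now follow from Theorem 4.4 and Proposition 4.5. For (2), note that adding operators to a first-order specification changes neither the testers nor their values on old terms. ∎

## 5 The Mixture Law

For $u\in T(X+Z)$ and $f\colon X\to TR$, let $u[f]\in T(R+Z)$ be the effect that runs $u$, continues with $f$ on outcomes in $X$, and returns outcomes in $Z$ unchanged. Let $\mathsf{stop}\colon X\to T1$ be constantly $\eta(*)$. The *mixture* of maps $f_j\colon X\to TR$ along $e\in TJ$ is
$$(e*f)(x)=\mathsf{do}\ j\leftarrow e;\ f_j(x).$$

**Definition 5.1 (Mixture Law).** The monad $T$ satisfies the *mixture law* if
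$$u[\mathsf{stop}]=u'[\mathsf{stop}]\quad\text{and}\quad u[f_j]=u'[f_j]\ \text{ for all }j\qquad\Longrightarrow\qquad u[e*f]=u'[e*f].$$
Here $X$ and $J$ are arbitrary, $Z$ is finite, $R$ is finite and nonempty, $u,u'\in T(X+Z)$, $e\in TJ$, and $f_j\colon X\to TR$.

**Theorem 5.2 (Characterization of Compositional Effects).** For every monad $T$ on $\mathbf{Set}$, the following are equivalent:

1. Trace equivalence is a congruence for every guarded first-order De Simone specification over $T$.
2. Trace equivalence is a congruence for every De Simone specification over $T$.
3. The relations $\sim$ and $\approx$ coincide for every De Simone specification over $T$.
4. $T$ satisfies the mixture law.

The proof is in the appendix. In particular, higher-order inputs, passive copying and recursion never cause a failure of compositionality that does not already occur at first order. We now work out what the law says.

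**Proposition 5.3.** The mixture law holds for:

1. commutative affine monads;
2. commutative additive monads;
3. submonads of monads that satisfy it;
4. the writer monad $M\times(-)$ of a left-cancellative monoid $M$.

*Proof.* (1) Since $e$ is discardable, it can be inserted on the outcomes in $Z$ as well. Commutativity then gives $u[e*f]=\mathsf{do}\ j\leftarrow e;\ u[f_j]$.

(2) Write $u=(u_X,u_Z)$, so that $u[f]=(\mathsf{do}\ x\leftarrow u_X;\ f(x),\ u_Z)$. The first premise gives $u_Z=u'_Z$. On the first component, move $e$ to the front and use the other premises.

(3) The law is an implication between equations, and the inclusion is injective and preserves both sides.

(4) By the first premise, either $u=u'$, or $u=(m,x)$ and $u'=(m,x')$ with $x,x'\in X$. In the latter case, cancelling $m$ gives $f_j(x)=f_j(x')$ for every $j$. ∎

A *mutable bit* consists of $\mathsf{put}_0,\mathsf{put}_1\in T1$ and $\mathsf{get}\in T2$ such that
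$$\mathsf{put}_i;\mathsf{get}=\mathsf{put}_i;\eta(i),\qquad \mathsf{put}_0;\mathsf{put}_1=\mathsf{put}_1,\qquad \mathsf{put}_1;\eta(0)\ne\mathsf{put}_1;\eta(1).$$

**Proposition 5.4.** Suppose that $T$ satisfies the mixture law.

1. Among effects with finite nonempty outcome sets, every discardable effect commutes with every effect.
2. $T$ has at most one binary operation that is idempotent and symmetric.
3. $T$ has no mutable bit.
4. If $T=\mathcal M_S$, then $S$ is commutative.

*Proof.* Take $Z=\emptyset$ throughout.

(1) Let $u\in TY$ be discardable and $e\in TJ$. Put $X=Y+\{x'\}$ and $u'=\eta(x')$. Let $f_j(y)=\eta(y,j)$ and $f_j(x')=\mathsf{do}\ y\leftarrow u;\ \eta(y,j)$. The premises hold, and the conclusion says that $u$ and $e$ commute.

(2) Idempotent operations are discardable. So two such operations $\vee,\oplus\in T2$ commute, and the Eckmann–Hilton argument gives
$$x\vee y=(x\vee y)\oplus(y\vee x)=(x\oplus y)\vee(y\oplus x)=x\oplus y.$$

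(3) Take $u=\mathsf{put}_0;\eta(x)$ and $u'=\mathsf{put}_0;\eta(x')$, with the single map $f(x)=\mathsf{get}$, $f(x')=\eta(0)$. The premises hold. For $e=\mathsf{put}_1$ the conclusion is $\mathsf{put}_1;\eta(1)=\mathsf{put}_1;\eta(0)$.

(4) For $s,t\in S$, take $u=sx_1+x_0$ and $u'=sx_0+x_2$, with the single map $f(x_0)=0$, $f(x_1)=r$, $f(x_2)=sr$. The premises hold. For the scalar effect $e=t$ the conclusion is $st=ts$. ∎

**Corollary 5.5.** For the monads $\mathcal M_S$ and for finitary affine monads, trace semantics is compositional iff the monad is commutative.

**Corollary 5.6 (Impossibility).** Trace semantics is not compositional over any monad in which nondeterministic choice and fair probabilistic choice are distinct idempotent symmetric operations. Nor is it compositional over any monad with a mutable bit.

No distributivity between the two choices is assumed. Changing the way they are combined therefore cannot repair the known failure for probabilistic automata.

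In general, commutativity is not the dividing line. By Proposition 5.3(4), the non-commutative writer monad of a free monoid on two letters satisfies the law. The converse fails too.

**Example 5.7.** Consider terms built from a constant $0$, a unary $g$, and binary $h,m$. Call a term *bad* if it contains one of:

- the constant $0$;
- an operation whose last argument is not a variable;
- a subterm $h(g(t),t')$.

Bad terms are closed under substitution and contexts. Identifying all of them thus gives a finitary monad $T$.

Any two basic operations commute, because both sides of the commutation equation are bad. Hence $T$ is commutative. Now take
$$u=h(x,z),\quad u'=h(x',z),\quad f_1(x)=g(r),\quad f_1(x')=0,\quad f_2(x)=f_2(x')=r.$$
All premises of the mixture law hold. For $e=m(1,2)$, however, $u[e*f]=h(m(g(r),r),z)$ is not bad, whereas $u'[e*f]$ is.

## 6 Case Study I: Probabilistic De Simone Rules

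The weighted rules of [13] are guarded first-order specifications over $\mathcal W$, with one query and all places active. To see this, represent termination by a new label $\checkmark$ and a constant $\mathsf{nil}$ with body $\langle\checkmark,\mathsf{nil}\rangle$. The body for $\mathsf f$ chooses a rule according to its weight and then steps the arguments named in its premises. An unexpected label leads to the zero effect. Otherwise the body returns the conclusion.

If the resulting system is probabilistic, $\mathsf{tr}(p)(w)$ is the probability that a run begins with $w$. These numbers determine the law of the finite or infinite run of $p$, and conversely.

By Theorem 5.2, equality of these laws is a congruence, with no termination assumption. Under almost sure termination it is completed trace equivalence, which recovers the probabilistic theorem of [13].

**Remark 6.1.** Finiteness of $L$ can be dropped here. It is not used in Theorem 4.4. Moreover, for $\mathcal P$ and $\mathcal W$, induction on a tester gives $K(p)=\sum_w\mathsf{tr}(p)(w)\,K_w$ with $K_w\in TR$ independent of $p$.

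Lemma 4.3 also controls distances. For a guarded specification over $\mathcal D$ with a single constant query, let $\mu_p$ be the law of the run of $p$ on $L^\omega$. Let $d(p,p')$ be the total variation distance between $\mu_p$ and $\mu_{p'}$.

**Proposition 6.2.** If the hole of $C$ occurs once, at an active position, then $d(C[p],C[p'])\le d(p,p')$.

*Proof.* Let $D_n$ be the strategy returning the first $n$ labels. Lemma 4.3 gives a tester $K$ with $D_n(C[p])=K(p)$ for all $p$. By induction on $K$, we have $K(p)=\int K(w)\,d\mu_p(w)$, where $K(w)$ is the result distribution on the fixed stream $w$. Integrating a probability kernel does not increase total variation. Take the supremum over $n$. ∎

## 7 Case Study II: Higher-Order and Stateful Languages

### 7.1 Call-by-Name Combinatory Logic

Let $T$ be continuous, with one label $\bullet$ and one query $q=\mathsf{apply}(z)$. The first place of application is active, and all other places are passive. The rule bodies are:

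| Operator | Body |
|---|---|
| $\mathsf K$, $\ \mathsf K'(x)$ | $\langle\bullet,\mathsf K'(z)\rangle$, $\ \langle\bullet,x\rangle$ |
| $\mathsf S$, $\ \mathsf S'(x)$ | $\langle\bullet,\mathsf S'(z)\rangle$, $\ \langle\bullet,\mathsf S''(x,z)\rangle$ |
| $\mathsf S''(x_1,x_2)$ | $\langle\bullet,(x_1z)(x_2z)\rangle$ |
| $x_1x_2$ | $\mathsf{step}\ x_1\ \mathsf{apply}(x_2)\ (y.\,\mathsf{step}\ y\ q\ (y'.\langle\bullet,y'\rangle))$ |
| $\mathsf{op}_e(x_1,\dots,x_n)$, $e\in Tn$ | $e\big(\mathsf{step}\ x_j\ q\ (y.\langle\bullet,y\rangle)\big)_j$ |

This is a De Simone specification, although $\mathsf S$ copies its input and terms may diverge. For $\mathcal D_\le$, Theorem 5.2 says that having the same convergence probability under all lists of arguments is a congruence. This is the combinatory form of the context lemma in [6]. The theorem gives the corresponding statement for every continuous monad satisfying the mixture law, and for any further operators in the format.

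### 7.2 Shared State

When the law fails, interactive traces can still have a simple description.

**Proposition 7.1.** Let $T=\mathcal M_S$ for any semiring $S$. Then $p\approx p'$ iff $p$ and $p'$ agree on all sums
$$\sum_{p_1,\dots,p_n}w_1c_1w_2\cdots c_{n-1}w_n,\qquad w_i=\gamma(p_{i-1},q_i)(a_i,p_i),$$
where $p_0$ is the process under test and the $q_i$, $a_i$ and $c_i\in S$ are arbitrary.

*Proof.* Each sum is a coefficient in the result of a tester that follows the word and performs the scalar effects $c_i$ between steps. Conversely, every tester is equivalent to a finite one. Expanding it along its branches writes each result coefficient as a finite sum of scalars and expressions of this form, multiplied on both sides by scalars independent of $p_0$. ∎

Take for $S$ the matrices over a commutative semiring indexed by a finite set of stores. It then suffices to let each $c_i$ be a matrix unit, which reads the store and resets it. Boolean matrices give the step-counting form of Brookes's transition traces [3], and nonnegative real matrices give their weighted version. Corollary 4.6 shows that these refinements are forced by compositionality.

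## 8 Conclusion and Future Work

Whether De Simone rules preserve traces is decided by the monad alone, through the mixture law. Additivity, first-order behaviour and termination are not needed. Where the law fails, interactive traces remain compositional, and for finitary and continuous monads they are fully abstract.

The results have three limits. They concern monads on sets, so they do not subsume the theorem of [13] over other base categories. The format excludes copying the result of a computation, as call-by-value languages do. Finally, we do not decide trace equivalence. For probabilistic pushdown processes that question is equivalent to multiplicity equivalence of context-free grammars [9], which we leave open.

## A Appendix

### A.1 Proof of Lemma 3.3

We use a reducibility argument [14]. Call a program *terminating* if no infinite sequence of moves starts from it. We prove the following by structural induction on a possibly open term $t$:

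> (∗) If $E_a[t'/y]$ is terminating for all labels $a$ and terms $t'$, then $\mathsf{step}\ t\ q\ E$ is terminating for every $q$.

If $t$ is a variable, the successors are the $E_a$, which terminate.

Let $t=\mathsf f(\bar t)$. The only successor is $\rho\sigma\triangleright E$, where $\rho$ is the rule body and $\sigma$ instantiates its arguments. We show by induction on subtrees $P$ of $\rho$ that $P\sigma'\triangleright E$ terminates for every extension $\sigma'$ of $\sigma$ to the variables bound above $P$.

- For a leaf, this is the assumption on $E$.
- For an effect node, it follows from the inner induction hypothesis.
- For a step node, the head is some $t_i$ by guardedness. All instances of its continuations terminate by the inner hypothesis, so (∗) for $t_i$ applies.

Finally, induction on programs using (∗) shows that all substitution instances of every program terminate. ∎

### A.2 Proof of Lemma 3.5

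We have $\mathsf{step}\ p\ q\ E=(\mathsf{step}\ p\ q\ (y.\langle a,y\rangle)_a)\triangleright E$. It therefore suffices to show, for closed rule bodies $P$, that
$$\mathsf{val}(P\triangleright E)=\mathsf{do}\ (a,t)\leftarrow\mathsf{val}(P);\ \mathsf{val}(E_a[t/y]).$$
Associativity gives $\mathsf{unf}(P\triangleright E)=\mathsf{unf}(P)\triangleright E$. In the guarded case the claim follows by induction along the moves of $P$, using the unit law at leaves and associativity of $T$ at effect nodes.

In the continuous case we compare approximants, as in [18]. The same case distinction, by induction on $n$, gives
$$\mathsf{val}_n(P\triangleright E)\sqsubseteq\mathsf{do}\ (a,t)\leftarrow\mathsf{val}_n(P);\ \mathsf{val}_n(E_a[t/y]),\tag{A.1}$$
$$\mathsf{do}\ (a,t)\leftarrow\mathsf{val}_n(P);\ \mathsf{val}_m(E_a[t/y])\sqsubseteq\mathsf{val}_{n+m}(P\triangleright E).$$
The second inequality uses strictness at $n=0$. Taking suprema proves the claim. ∎

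### A.3 Proof of Lemma 4.3

**Lemma A.1.** Let $E$ be an affine experiment that can be unfolded. Then $\mathsf{unf}\,E$ is affine. If $x$ is affine in $E$, it is affine in $\mathsf{unf}\,E$.

*Proof.* Write $E=\mathsf{step}\ \mathsf f(\bar t)\ \mathsf q(\bar s)\ (y.E_a)_a$. A path in the unfolding follows a path of the instantiated rule body and then enters at most one $E_a[t/y]$.

Consider a variable that is affine in the instantiated body, or in its scope there, and does not occur in the $E_a$. Along such a path it can reappear in $E_a[t/y]$ only if its single occurrence was in the leaf term $t$. Since $y$ is affine in $E_a$, it then still occurs at most once, at an active position. This covers the bound variables of the rule body. The bound variables of the $E_a$ are unaffected.

If $x$ occurs in the root node of $E$, it occurs in no $E_a$. It occurs exactly once, actively, in some $t_i$ or $s_j$ standing in an active place. The corresponding rule variable is affine, so $x$ is affine in the instantiated body and the preceding argument applies. Otherwise $x$ occurs only in the $E_a$, and each path enters at most one of them. ∎

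*Guarded case.* Define $K_E$ by recursion along moves, using Lemmas 3.3 and A.1:

- if $E=r$, put $K_E=r$;
- if $E=e(E_j)_j$, put $K_E=e(K_{E_j})_j$;
- if $E$ can be unfolded, put $K_E=K_{\mathsf{unf}E}$;
- if $E=\mathsf{step}\ x\ q\ (y.E_a)_a$, put $K_E=\mathsf{step}\ x\ q\ (x.K_{E_a})_a$.

In the last clause, affineness of $x$ ensures that $q$ is closed and that $x$ does not occur in $E_a$. The only free variable of $E_a$ is the affine variable $y$, which takes over the role of $x$. Thus $K_E$ is a tester.

The equation $\mathsf{val}(E[p])=K_E(p)$ follows for all $p$ by the same induction. The third clause uses that unfolding commutes with substitution, and the fourth uses (3.1).

*Continuous case.* Let $K_E^0$ be the effect node $\bot\in T\emptyset$. Define $K_E^{n+1}$ by the four clauses above with $K^n$ on the right. We claim
$$\mathsf{val}_n(E[p])\sqsubseteq K^n_E(p)\sqsubseteq\mathsf{val}(E[p]).$$
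Induct on $n$. Only the fourth clause needs comment. There, unfolding $E[p]$ and applying (A.1) gives
$$\mathsf{val}_{n+1}(E[p])\sqsubseteq\mathsf{do}\ (a,p_1)\leftarrow\gamma(p,q);\ \mathsf{val}_n(E_a[p_1/y]).$$
Both inequalities now follow from the induction hypothesis and (3.1). Taking suprema finishes the proof. ∎

### A.4 Proof of Theorem 4.4

Let $p\approx p'$. We show that
$$\mathsf{val}(E[p])=\mathsf{val}(E[p'])$$
for every affine experiment $E$ with no free variable other than $x$. The occurrences of $x$ are now unrestricted. Taking $E=K[C[x]/x]$ for a tester $K$ and a context $C$ then proves the theorem.

*Guarded case.* Use well-founded induction along moves on the closed experiment $E[p]$, simultaneously for all $E$ with that instance.

If $E$ is a leaf, there is nothing to prove. If $E$ is an effect node, apply the induction hypothesis to its children. If $E$ can be unfolded, apply it to $\mathsf{unf}\,E$, which is affine by Lemma A.1.

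It remains to treat a step node with head $x$. Let $E'$ be $E$ with only the head occurrence replaced by $p$. Let $E''$ be $E$ with all the other occurrences replaced by $p'$. Then
$$E'[p]=E[p],\qquad E'[p']=E''[p],\qquad E''[p']=E[p'].$$
The experiment $E'$ can be unfolded and has the same instance at $p$ as $E$. The case already treated gives $\mathsf{val}(E'[p])=\mathsf{val}(E'[p'])$. In $E''$ the variable $x$ is affine, so Lemma 4.3 and $p\approx p'$ give $\mathsf{val}(E''[p])=\mathsf{val}(E''[p'])$. Combining these proves the claim.

*Continuous case.* We prove $\mathsf{val}_n(E[p])\sqsubseteq\mathsf{val}(E[p'])$ for all $E$ by induction on $n$. Leaves, effect nodes and unfoldable nodes are treated as before. For head $x$, the unfoldable case and Lemma 4.3 give
$$\mathsf{val}_n(E[p])=\mathsf{val}_n(E'[p])\sqsubseteq\mathsf{val}(E'[p'])=\mathsf{val}(E''[p])=\mathsf{val}(E[p']).$$
Take the supremum over $n$, and exchange $p$ and $p'$. ∎

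### A.5 Proof of Proposition 4.5

Let $K$ have depth at most $n$. Fix $0\in L$, and encode the results by distinct words $\mathsf{code}(r)\in L^\ell$. All new rules ignore the query they receive.

Add constants $\mathsf c_w$ for $w\in L^*$, where $\mathsf c_{aw}$ has body $\langle a,\mathsf c_w\rangle$ and $\mathsf c_\varepsilon$ has body $\langle0,\mathsf c_\varepsilon\rangle$.

For each $m\le n$ and each subtree $N$ of $K$ of depth at most $m$, add a unary operator $\mathsf k_{N,m}$ with an active place. Its body copies the effect nodes of $N$ down to the first other node on each path, and replaces that node as follows:

- a leaf $r$ becomes $\langle0,\mathsf c_{0^m\mathsf{code}(r)}\rangle$;
- a node $\mathsf{step}\ x\ q\ (x.N_a)_a$ becomes $\mathsf{step}\ x\ q\ (y.\langle0,\mathsf k_{N_a,m-1}(y)\rangle)_a$.

These are guarded De Simone rules, and they do not change the values of old programs.

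Let $D_m$ be the strategy that skips $m+1$ labels and decodes the next $\ell$, returning an arbitrary result on non-codewords. By (3.1) and induction on $N$, we get $D_m(\mathsf k_{N,m}(p))=N(p)$. Take $\mathsf k=\mathsf k_{K,n}$ and $D=D_n$. We may assume here that a closed query exists, since otherwise all closed terms are $\approx$-equivalent and no context is needed. ∎

### A.6 Proof of Theorem 5.2

The implication (3)⇒(2) is Theorem 4.4, and (2)⇒(1) is trivial.

**(4)⇒(3).** Let $p\sim p'$. We show $K(p)=K(p')$ for every tester $K$, over any finite nonempty result set $R$.

The *frontier* of $K$ consists of the effect nodes that have no effect node above them. It is finite by König's lemma, because $L$ is finite. We induct on the finite multiset of ordinal heights of the subtrees at the frontier, in the well-founded multiset order [8].

If the frontier is empty, $K$ is a strategy and we are done. Otherwise choose a frontier node $N=e(N_j)_j$. For a tester $M$ with results in $R'$, let $K\langle M\rangle$ be $K$ with this node replaced by $M$. Its result set is $R'+R$, with the results of $M$ on the left and all others on the right.

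Let $u\in T(\Lambda+R)$ be the effect of running $K$ on $p$, but returning the current process on reaching $N$. It is defined by (3.1) along the finite path to $N$. Define $u'$ likewise from $p'$. Regarding $M$ as a map $\Lambda\to TR'$, the monad laws give
$$K\langle M\rangle(p)=u[M],\qquad K\langle M\rangle(p')=u'[M].$$

The testers $K\langle *\rangle$ and $K\langle N_j\rangle$ have smaller measure than $K$: one height is replaced by finitely many smaller ones. By induction,
$$u[\mathsf{stop}]=u'[\mathsf{stop}],\qquad u[N_j]=u'[N_j]\quad\text{for all }j.$$
As a map, $N$ is the mixture of the $N_j$ along $e$. The mixture law gives $u[N]=u'[N]$. Applying $T$ to the codiagonal $R+R\to R$ yields $K(p)=K(p')$.

**(1)⇒(4).** Suppose $u,u',f_j$ satisfy the premises of the law, and let $e\in TJ$. Take labels $L=\{0,1\}+R+Z$ and constant queries $\{\mathsf{go}\}+J$. Take constants $\mathsf p,\mathsf p',\mathsf{nil}$ and $\mathsf d_x$ for $x\in X$, with these rules:

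- On any query, $\mathsf p$ runs $u$. It returns $\langle0,\mathsf d_x\rangle$ on outcome $x\in X$ and $\langle z,\mathsf{nil}\rangle$ on outcome $z\in Z$.
- $\mathsf p'$ does the same with $u'$.
- On query $j$, $\mathsf d_x$ runs $f_j(x)$ and returns $\langle r,\mathsf{nil}\rangle$ on outcome $r$.
- In all remaining cases the body is $\langle0,\mathsf{nil}\rangle$.

A strategy that is not a leaf has value $Th(u[\mathsf{stop}])$ or $Th(u[f_j])$ on $\mathsf p$, where the function $h$ and the index $j$ depend only on the strategy. Its value on $\mathsf p'$ is the same expression with $u'$. Hence $\mathsf p\sim\mathsf p'$.

Let $K$ be the following tester with results in $L$. It sends $\mathsf{go}$ and returns the label received, unless that label is $0$. In that case it runs $e$, sends the outcome $j$, and returns the next label. With $\iota\colon R+Z\to L$ the inclusion,
$$K(\mathsf p)=T\iota(u[e*f]),\qquad K(\mathsf p')=T\iota(u'[e*f]).$$

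Extend the specification by Proposition 4.5. It remains guarded and first-order, and $\mathsf p\sim\mathsf p'$ still holds. By (1), $\mathsf k(\mathsf p)\sim\mathsf k(\mathsf p')$, so $K(\mathsf p)=K(\mathsf p')$. Since $R$ is nonempty, $\iota$ has a retraction and $T\iota$ is injective. Therefore $u[e*f]=u'[e*f]$. ∎
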